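# Lefschetz fibrations over the disc from link diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Apostolakis, Piergallini and Zuddas on the moves that relate Lefschetz fibrations over the disc with 2-equivalent total spaces. The proof works with link diagrams on the fibre and uses no branched coverings. The move $T$ appears in it as a framed first Reidemeister move.

## 1. Introduction

Every four-dimensional 2-handlebody is the total space of an achiral Lefschetz fibration over the disc. This is due to Harer [8]. His proof, reproduced in [5], projects the attaching link of the 2-handles to a surface and then enlarges the surface until the crossings disappear. For Stein surfaces there are related constructions in [1, 10, 13].

The corresponding uniqueness problem was solved by Apostolakis, Piergallini and Zuddas [2], by means of three moves recalled in Section 3. Move $S$ is Hopf stabilization of either sign, move $T$ transfers a band from one side of a cycle to the other, and move $U$ makes two holes in the fibre. Writing $H_f$ for the 2-handlebody determined by $f$, their main result is the following.

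THEOREM A. *Let $f\colon W\to B^2$ and $f'\colon W'\to B^2$ be Lefschetz fibrations. If both are allowable, then $H_f$ and $H_{f'}$ are 2-equivalent exactly when $f$ can be changed into $f'$ by fibred equivalences and moves $S$ and $T$. For arbitrary $f$ and $f'$, the same holds once $U$ is added to the moves.*

The proof in [2] represents fibrations as coverings branched over braided surfaces [10], and invokes the Bobtcheva–Piergallini equivalence theorem for coverings branched over ribbon surfaces [3]. It then applies Rudolph's braiding procedure [12] to twenty-five moves and their rotated versions. We know of no other proof. The later paper [11] takes the theorem as an input.

Here we show directly that a version of Harer's construction inverts $f\mapsto H_f$. The basic operation, *bridging*, cuts an arc out of a link diagram and closes it up into a separate vanishing cycle. After enough bridgings any diagram becomes a monodromy sequence. Since bridgings commute, the result is independent of the arcs chosen, up to the moves. We can therefore adapt the arcs to each modification of the link, which then becomes a single modification of the fibration.

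| Link | Fibration |
|---|---|
| second and third Reidemeister moves | isotopy of vanishing cycles |
| framed first Reidemeister move | move $T$ |
| 2-handle slide | twist sliding |
| cancelling pair | move $S$ |

Besides basic handle theory, we use only the monodromy description of Lefschetz fibrations, Reidemeister's theorem and the point-pushing formula. No result of [2] or [3] is assumed.

Several ideas come from earlier work. Bridging is a variant of Harer's treatment of crossings, and trading a kink for a hole is his framing correction (see [5]). Building an inverse and testing it on Kirby moves is the strategy followed in [3] for ribbon surfaces. Lemma 2 is stated in [2, Remark 16], with an indication of the induction we carry out. Lemma 8 adapts the known derivation of 1-handle moves from 2-handle moves [4].

Sections 2 and 3 recall the fibrations and the moves, and show how to dispense with $U$. Section 4 associates a fibration to a framed link in a thickened surface, and Section 5 extends this to 2-handlebodies. Theorem A is proved in Section 6.

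## 2. Lefschetz fibrations over $B^2$

All manifolds are compact and oriented, and surfaces are connected unless otherwise stated. A *bounded* surface is one with non-empty boundary, and a *cycle* is a simple closed curve in the interior of a surface. We write $\tau_c$ for the right-handed Dehn twist along $c$, which makes a strand arriving at $c$ turn right.

Two 2-handlebodies are *2-equivalent* if they are related by isotopies of attaching maps, handle slides, and creation or deletion of cancelling pairs of handles of indices at most 2.

Lefschetz fibrations may have singular points of both signs. We use their standard description ([9], [7, Section 8.2]). Up to fibred equivalence, a fibration $f$ over $B^2$ amounts to a regular fibre $F$ and a *monodromy sequence* $(c_1^{\varepsilon_1},\dots,c_n^{\varepsilon_n})$ of cycles in $F$ with signs $\varepsilon_i=\pm1$. These data are taken up to orientation preserving diffeomorphisms of $F$, isotopies of the individual cycles, and *twist slidings*
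$$(\dots,d^{\delta},c^{\varepsilon},\dots)\ \longleftrightarrow\ (\dots,c^{\varepsilon},\tau_c^{\varepsilon}(d)^{\delta},\dots).$$
In particular, consecutive disjoint cycles commute.

The fibration is *allowable* if $F$ is bounded and no $c_i$ is null-homologous. For bounded $F$, this means that each component of each $F-c_i$ meets $\operatorname{Bd}F$.

Let $I\subset S^1$ be an interval, regarded as a height coordinate, so that $F\times I\subset \operatorname{Bd}(B^2\times F)$. The handlebody $H_f$ consists of $B^2\times F$, with the handles induced by those of $F$, and of 2-handles attached along $c_1,\dots,c_n$ at increasing heights. The framing of $c_i$ is $-\varepsilon_i$ relative to the fibre.

Surgery on such a cycle $c^\varepsilon$ amounts to cutting $F\times I$ at the height of $c$ and regluing by $\tau_c^\varepsilon$. Hence, if a short arc $\alpha$ of a framed link passes once just under $c$, replacing it by $\tau_c^\varepsilon(\alpha)$ placed just above $c$ is a handle slide over $c$. The framing relative to the fibre is retained. We call this a *standard slide*.

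A twist sliding is a sequence of standard slides, and any two handle decompositions of $F$ are 2-equivalent. So the 2-equivalence class of $H_f$ depends only on the fibred equivalence class of $f$.

## 3. The 2-equivalence moves

We recall the moves of [2, Section 7], in a form that needs no figures. Each move is understood to include its inverse.

*S move.* Attach a band to a bounded fibre, and insert anywhere in the sequence a cycle of either sign that runs once over the band.

*T move.* Let $f_0$ be a fibration with bounded fibre $F_0$, and let $a\subset F_0$ be any cycle. Take two disjoint arcs that leave $a$ on the same side and reach $\operatorname{Bd}F_0$ without meeting $a$ again. They may cross the vanishing cycles, and so may $a$. Attach a band joining their ends on $\operatorname{Bd}F_0$.

The two arcs and the core of the band form an arc $e$. A regular neighbourhood of $a\cup e$ is a pair of pants, with one boundary component parallel to $a$. Insert the other two in the sequence, consecutively and with opposite signs. We call the result a *splitting of $a$*.

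Now let $r,r'\subset F_0$ be disjoint proper arcs, each crossing $a$ once. Their halves give splittings on both sides of $a$. Move $T$ passes from one side to the other, at the same place in the sequence.

It does not matter which of the two new cycles is declared positive after the move. Indeed, we can cut $r$ and $r'$ at $a$ and reconnect the four halves in the other way, by a half-turn along $a$. This preserves the splittings up to isotopy, but reverses the correspondence between the cycles on the two sides. Thus *either splitting on one side is related by a $T$ move to either splitting on the other side.*

*U move.* Make two holes in a disc $\Delta\subset F$ that misses the vanishing cycles, and insert two cycles of opposite signs parallel to the new boundary components. We call these cycles *rings*. Being disjoint from the other cycles, they can be put anywhere in the sequence. The result is a splitting of a cycle parallel to $\operatorname{Bd}\Delta$ in $F-\operatorname{Int}\Delta$, with the band attached across the hole.

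PROPOSITION 1. *The three moves preserve the 2-equivalence class of $H_f$. Moves $S$ and $T$ preserve allowability.*

*Proof.* Move $S$ creates a cancelling pair. In a splitting of $a$, slide one of the new 2-handles over the other so that it leaves the band, and cancel the other against the band. There remains $H_{f_0}$ with an extra 2-handle along $a$, framed by the fibre. For $T$, this is the same on both sides. For $U$, the extra handle is $B^2\times\Delta$.

Finally, attaching a band is injective on first homology, and the cycles created by $S$ and $T$ run once over a band, so they are not null-homologous. □

For a finite set $X\subset\operatorname{Int}F$ missing the vanishing cycles, let $f_X$ be the result of $U$ moves in small discs around the points of $X$. It is allowable whenever $X$ is non-empty and meets every component of every $F-c_i$.

LEMMA 2. *If $f$ is allowable, then $f_x$ is related to $f$ by fibred equivalence and moves $S$ and $T$, for any point $x$ off the vanishing cycles.*

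*Proof.* Suppose first that $x$ can be joined to $\operatorname{Bd}F$ without crossing a vanishing cycle. Then each new hole is joined to $\operatorname{Bd}F$ by an arc crossing only its own ring, so $f_x$ arises from $f$ by two $S$ moves. By induction, it remains to relate $f_x$ to $f_y$ when $x$ and $y$ are the ends of a short segment crossing a single vanishing cycle $c$.

By allowability, the segment extends to a proper arc $\ell\subset F$ that meets $c$ nowhere else. View $f_x$ as a splitting of a small cycle around one hole at $x$, placed just after $c$ in the sequence. Apply $T$, taking the two halves of $\ell$ as $r$ and $r'$. The new band closes $\ell$ into a loop $\lambda$. The new cycles $\lambda_1,\lambda_2$ are parallel copies of $\lambda$, passing on the two sides of the hole.

Sliding $c$ past both cycles replaces it by $\tau_{\lambda_1}^{\pm1}\tau_{\lambda_2}^{\mp1}(c)$. By Birman's point-pushing formula [6, Section 4.2], this is the effect on $c$ of dragging the hole once around $\lambda$. Both directions are available, since we may choose the signs in the $T$ move.

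Choose the direction in which the hole leaves $x$ away from $c$ and returns through $y$. It then meets $c$ only at the very end of its trip, so the effect is just to push a short arc of $c$ across the hole. The band is still traversed only by $\lambda_1$ and $\lambda_2$. Undoing the $T$ move gives $f_y$. □

For fibrations with bounded fibre, let $\sim$ be the equivalence relation generated by fibred equivalence and all three moves, with no allowability restriction. Denote the class of $f$ by $[f]$.

PROPOSITION 3. *If $f$ and $f'$ are allowable and $f\sim f'$, then they are related by fibred equivalence and moves $S$ and $T$ alone.*

*Proof.* Given any monodromy sequence $g$ on a bounded surface, choose $X$ with $g_X$ allowable. Let $\hat g$ be the class of $g_X$ modulo fibred equivalence, $S$ and $T$. By Lemma 2, enlarging $X$ does not change this class. Hence $\hat g$ is independent of $X$ and invariant under $U$.

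A twist sliding, a move $S$ or $T$, or a small isotopy of a cycle takes place in a thin neighbourhood of finitely many curves and arcs. Choosing $X$ outside this neighbourhood, we can perform the same operation on $g_X$. So $\hat g$ depends only on $[g]$. For allowable $g$ we may take $X=\emptyset$, and the claim follows. □

## 4. Link diagrams on the fibre

A *diagram* $D$ on a bounded surface $F$ is a link diagram with a sign on each component. It represents a framed link in $F\times I$, where a component of sign $\varepsilon$ has the blackboard framing minus $\varepsilon$. By adding kinks, we can represent every framed link. Move $U$ makes sense for diagrams, in any disc missing the diagram.

We call $D$ *layered* if its components have no self-crossings and can be ordered so that, at each crossing, the later one passes over the earlier one. Two such orders differ by transpositions of consecutive disjoint components. So a layered diagram determines a fibration $f_D$, and it represents the attaching link of $H_{f_D}$.

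*Bridging.* Let $\alpha$ be an arc without self-crossings in a component $K$ of $D$, running from $p$ to $q$, where $p$ and $q$ are not crossings. Perform two small $U$ moves, one beside $p$ and one beside $q$, on *opposite sides* of $\alpha$. Join $p$ and $q$ by short segments to the adjacent holes with positive rings, as in Figure 1(a). Attach a band $b$ at the ends of these segments.

The segments and the core of $b$ form an arc $\beta$ from $p$ to $q$. Replace $K$ by the two curves
$$K'=(K-\alpha)\cup\beta,\qquad s_\alpha=\alpha\cup\beta,$$
drawn along two parallel copies of $\beta$. Because the holes are on opposite sides, these copies must cross once. We put this crossing on $b$, with $s_\alpha$ on top. Both curves pass over the rings, and all the old crossings are retained.

The curve $K'$ keeps the sign of $K$. The curve $s_\alpha$, called the *closure* of $\alpha$, is positive if the hole at $p$ is on the left of $\alpha$, and negative otherwise. This rule is independent of the direction of $\alpha$.

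```
     o                             o       o
     |                             |       |
     |                             |   .---q===.
     |                             |   |       #
-----p==========q-----        -----p==========='
                |                      |
                |                      '-----------
                o
         (a)                           (b)
```

FIGURE 1. *Bridging an arc $\alpha$, drawn thick: (a) in general; (b) at a kink. The band joins the two holes marked* o*. The rings and the other two holes are omitted.*

LEMMA 4. *On framed links, bridging consists of two $U$ moves, the creation of the cancelling pair $(b,s_\alpha)$, and a slide of $K$ over $s_\alpha$. If $D$ is layered, then so is the bridged diagram $D'$, and $f_{D'}\sim f_D$.*

*Proof.* After making the holes and attaching $b$, draw $s=s_\alpha$ just below $\alpha$. It crosses $\alpha$ once, in the middle, going from the side of the first hole to that of the second. Let $\delta$ be its sign.

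By the sign rule, $\tau_s^{-\delta}$ makes $K$ turn back at this crossing towards $p$, run over $b$, and return to the crossing through $q$. Retracting the two doubled halves of $\alpha$ gives $K'$. So $K'$ arises from $K$ by the inverse of a standard slide over $s$.

If $D$ is layered, put the rings at the beginning of the sequence and insert $s$ just before $K$, by an $S$ move. The slide is then the twist sliding $(s^\delta,K^\varepsilon)\to(K'^{\,\varepsilon},s^\delta)$. □

Bridging changes the diagram only near the end points of the arc and on the new band. Hence *bridgings commute*, provided the arcs are disjoint in the link or one lies in the interior of the other. In the latter case, the smaller arc becomes an arc of the closure of the larger one, while the larger arc is rerouted over the band of the smaller one.

A *layering* of $D$ is a family $A$ of arcs, disjoint in the link and with chosen sides for the holes, such that bridging them all gives a layered diagram $D_A$. For example, a family $O$ of short overpasses, one at each crossing, is a layering. The order is: first the rings, then the old components, then the closures.

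PROPOSITION 5. *The class $\Phi(D)=[f_{D_A}]$ is independent of the layering $A$. In particular, $\Phi(D)=[f_D]$ if $D$ is layered.*

*Proof.* Given two layerings $A$ and $A'$, choose the overpasses of $O$ so short that they miss the end points of all the arcs of $A$ and $A'$. Then $(D_A)_O=(D_O)_A$. Both $D_A$ and $D_O$ are layered, so Lemma 4 gives
$$f_{D_A}\sim f_{(D_A)_O}=f_{(D_O)_A}\sim f_{D_O}.$$
The same holds for $A'$. □

Clearly $\Phi(D)$ is invariant under orientation preserving diffeomorphisms of $F$ and under $U$ moves on $D$.

PROPOSITION 6. *The class $\Phi(D)$ depends only on the isotopy class of the framed link $L\subset F\times I$ represented by $D$. We denote it by $\Phi(F,L)$.*

*Proof.* Let $R_2$ and $R_3$ be the usual Reidemeister moves. There are four kinds of kinks, according to side and sign. We define a move $R_1$, which applies to a kink having the same sign as its component. It replaces the kink by any of the other three, and gives the component the sign of the new kink. This preserves the framing.

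*The three moves suffice.* Using $R_2$ and $R_3$, we can slide small kinks along a component. We can also create or cancel two kinks of opposite signs on opposite sides (the Whitney trick). Applying $R_1$ to one kink of such a pair reverses the sign of the component. Hence any kink can be moved to the other side by $R_1$, after temporarily adjusting the sign of its component. It follows that any two kinks of opposite signs on a component can be cancelled.

Given two diagrams of isotopic framed links, make all the components positive. By Reidemeister's theorem in $F\times I$, the diagrams are related by isotopy in $F$ and ordinary Reidemeister moves. Follow these moves, but create a pair of opposite kinks whenever one kink is to be created, and never delete a kink. Keep the superfluous kinks small. Since the framings agree, their signs add up to zero on each component at the end, so they cancel.

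*Moves $R_2$ and $R_3$.* The move takes place in a disc that meets the diagram in two or three arcs at different heights. It changes each arc by an isotopy fixing its end points. Layer both diagrams by these arcs and by short overpasses at the crossings outside the disc, ordering the closures of the former by height. The two monodromy sequences differ only by isotopies of cycles.

*Move $R_1$.* Consider the negative kink of Figure 1(b), on a negative component $K$. Let $\alpha$ start at $p$, just before the kink, and end at the top $q$ of the loop, so that it contains the overpass. Make both holes to the north. At $p$ this is the left side, and at $q$, where the strand heads west, it is the right side. So we have a bridging, and $s_\alpha$ is positive.

Add short overpasses at all the other crossings. This gives a layering in which $K'$ and $s_\alpha$ can be taken consecutive. These two cycles cross twice, on the band and at the old crossing of the kink, and the two points are the corners of a bigon.

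Let $a$ be the cycle obtained from $K$ by bridging the other overpasses and erasing the kink. After the bigon is removed, $s_\alpha$ follows the band and the short arc of $a$ between the two segments, while $K'$ follows the band and the rest of $a$. They are disjoint and have opposite signs. So they form a splitting of $a$ on the north side.

The other three kinks are obtained by east–west and north–south reflections of this picture. Each reflection reverses the signs of both the kink and the closure, so we get the other three splittings of $a$. With two more $U$ moves in each case, all four use the same holes, two north and two south of $a$. Joining these by two arcs $r,r'$ across $a$, we see that the four splittings are related by $T$ moves. □

PROPOSITION 7. *Let $L\subset F\times I$ be a framed link.*

(a) *If $b$ is a band attached to $F$, and $K\subset(F\cup b)\times I-L$ is a framed knot running once over $b$, then $\Phi(F\cup b,L\cup K)=\Phi(F,L)$.*

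(b) *If $L_1$ is obtained from $L$ by sliding a component $J$ over another component $K$, then $\Phi(F,L_1)=\Phi(F,L)$.*

*Proof.* (a) Take a diagram meeting $b$ in a single arc of $K$, and layer it by short overpasses. The rerouted $K$ is the only cycle running over $b$, so an $S$ move deletes it. The closure of each overpass of $K$ is now the only cycle on its own band. Delete it by $S$, and fill in its holes by $U$. What remains is a layered diagram obtained from a diagram of $L$ by bridging.

(b) Suppose first that $L$ has a diagram in which $K$ has no self-crossings, and let $\varepsilon$ be the sign of $K$. An isotopy fixing $K$ shrinks the band of the slide to that of a standard slide. So we may assume that the two diagrams differ only in a thin annulus $N$ around $K$. There, an arc $\alpha$ crossing $N$ under $K$ is replaced by $\alpha_1=\tau_K^\varepsilon(\alpha)$, just above $K$.

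Layer both diagrams by all the arcs crossing $N$ and by short overpasses outside $N$. Order the components as follows:

1. the rings;
2. the old components except $K$;
3. the closures of the other arcs passing under $K$;
4. the pair $(s_\alpha,K)$, or respectively $(K,s_{\alpha_1})$;
5. the remaining closures.

Since $s_{\alpha_1}=\tau_K^\varepsilon(s_\alpha)$, the two sequences differ by one twist sliding.

In general, bridge short overpasses at the self-crossings of $K$, away from the band of the slide. We get a link $L'$ in which the rerouted component $K'$ has no self-crossings. By Lemma 4, this only involves $U$ moves, cancelling pairs, and slides over components without self-crossings. All of these are already known to preserve $\Phi$.

Perform the same operations on $L_1$, taking the parallel copy of $K$ in it so close to $K$ that it follows $K$ in each slide. The resulting link $L_1'$ is obtained from $L'$ by sliding $J$ over $K'$. Hence $L_1$, $L_1'$, $L'$ and $L$ all have the same class. □

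## 5. Four-dimensional 2-handlebodies

The next lemma accounts for all the moves on 1-handles. It says that a bundle of strands that has a band to itself can be rerouted arbitrarily over any new band.

LEMMA 8. *Let $b,b'$ be disjoint bands attached to a possibly disconnected surface $F_0$, with $F=F_0\cup b$ and $F'=F_0\cup b'$ connected. Let $\nu,\nu'$ be embeddings of $B^1\times B^2$ in $F\times I$ and $F'\times I$ that agree near $\{\pm1\}\times B^2$ and run once over $b$ and $b'$, respectively. Consider framed links*
$$L=Z\cup\nu(B^1\times P),\qquad L'=Z\cup\nu'(B^1\times P),$$
*where $P\subset\operatorname{Int}B^2$ is finite, $B^1\times P$ has a constant framing, and the framed tangle $Z\subset F_0\times I$ meets the images of $\nu$ and $\nu'$ only at its end points. Then $\Phi(F,L)=\Phi(F',L')$.*

*Proof.* Choose an arc in $B^2$ through $P$, tangent to the framing. Its product with $B^1$ gives ribbons $R$ and $R'$ that carry the strands and their framings. Make the ribbons narrow. By general position, we may assume that they coincide near the ends and are disjoint elsewhere, and that $R'$ leaves and rejoins $R$ along the same edge.

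Then $R\cup R'$ is a rectangle with one hole. Let $K$ be the boundary of the hole, framed by the rectangle. It runs once over $b$ and once over $b'$. The strands of $L$ pass on one side of the hole and those of $L'$ on the other, so sliding them in turn over $K$ changes $L\cup K$ into $L'\cup K$. By Proposition 7,
$$\Phi(F,L)=\Phi(F\cup b',L\cup K)=\Phi(F'\cup b,L'\cup K)=\Phi(F',L').\qquad\square$$

Let $H$ be a connected 2-handlebody, and let $L$ be the framed attaching link of its 2-handles. After an isotopy, $L$ is in *product form*: it meets the side $B^1\times S^2$ of each 1-handle $h_i$ in strands $B^1\times P_i$ with constant framing. Choose a disc $E_i\subset S^2$ containing $P_i$ in its interior. In the boundary sphere $S^3_j$ of the $j$th 0-handle, let $Y_j$ be the union of the part of $L$ and of the discs $\{\pm1\}\times E_i$ that lie there.

We transfer $L$ to a thickened surface in three steps.

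1. Take a disc $\Delta_j$ for each 0-handle. For each $h_i$, attach a band $b_i$ anywhere to the discs corresponding to its feet. Call the resulting surface $F$.
2. Remove from $S^3_j$ a small open ball missing $Y_j$, and embed the rest in the interior of $\Delta_j\times I$, preserving the orientation.
3. Extend the embedding of each pair $\{\pm1\}\times E_i$ to a *tube* $B^1\times E_i\to F\times I$, which runs once over $b_i$ and over no other band. The tubes leave their end discs on the side of the attaching balls, and are otherwise disjoint from the $Y_j$ and from each other.

This embeds a neighbourhood of $L$ in $F\times I$. We call the resulting pair $(F,L)$ a *model* of $H$.

PROPOSITION 9. *All the models of $H$ have the same class $\Phi(H)=\Phi(F,L)$, and this depends only on the 2-equivalence class of $H$.*

*Proof.* By Lemma 8, we can change the bands and tubes one at a time. Since $S^3_j-Y_j$ is connected, the embedding in step 2 is unique near $Y_j$ up to ambient isotopy, and such an isotopy carries the tubes along. So the choices in steps 1–3 are immaterial.

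The class is therefore unchanged by ambient isotopies of the spheres $S^3_j$. These account for isotopies of the attaching maps of the 1-handles, and for isotopies of $L$ and of the discs $E_i$ that keep $L$ in product form. In particular, the choice of $E_i$ is immaterial, because $S^2-P_i$ is connected. We are left with four modifications.

*Isotopy of $L$.* By general position with respect to the belt spheres of the 1-handles, the only further operation is to push a finger of $L$ through some $h_i$, or back. Choose $E_i$ so that $B^1\times E_i$ contains the finger. The two models are then isotopic, and Proposition 6 applies.

*Sliding a 2-handle.* After an isotopy, the band of the slide lies in some $S^3_j$. Choose the removed ball and the tubes to miss it, and apply Proposition 7(b).

*Sliding a 1-handle.* A foot of $h_1$ is pushed across $h_2$ along a segment $B^1\times\{z\}$, with $z\in E_2-P_2$ and with the strands trailing behind. In the new model these strands follow the tube of $h_2$ and then the new tube of $h_1$. Thus they lie in a single tube, which has the same ends as the old tube of $h_1$ and runs once over the new band of $h_1$. Lemma 8 applies.

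*Creating a cancelling pair.* For indices 1 and 2, use Proposition 7(a). For indices 0 and 1, the surface gains a disc and a band joining it to the rest, so the model is unchanged up to diffeomorphism. Deleting a pair is the inverse of creating one, up to slides and isotopy. □

## 6. The main theorem

*Proof of Theorem A.* By Proposition 1, fibrations related by the moves have 2-equivalent handlebodies.

For the converse, let $f$ have bounded fibre $F$, and decompose $F$ into discs $\Delta_j$ and bands $b_i$. The attaching link $L\subset F\times I$ of $H_f$ has a layered diagram $D$ with $f_D=f$. Moreover, $(F,L)$ is itself a model of $H_f$: use slightly shrunken copies of the balls $\Delta_j\times I\subset\operatorname{Bd}(B^2\times\Delta_j)$ in step 2, and of the tubes $b_i\times I$ in step 3. Hence $\Phi(H_f)=[f]$ by Proposition 5.

If $f$ and $f'$ are allowable and $H_f$ is 2-equivalent to $H_{f'}$, then Proposition 9 gives
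$$[f]=\Phi(H_f)=\Phi(H_{f'})=[f'].$$
By Proposition 3, $f$ and $f'$ are related by fibred equivalence and moves $S$ and $T$. All the intermediate fibrations are allowable, by Proposition 1.

If $f$ and $f'$ are arbitrary, possibly with closed fibres, then $U$ moves turn them into allowable fibrations $f_X$ and $f'_{X'}$. This preserves the 2-equivalence classes of their handlebodies, so the previous case applies. □

## 7. Final remarks

The proof appeals to move $T$ in only two places: to carry a hole across a vanishing cycle in Lemma 2, and to change a kink in Proposition 6. Allowability is needed only for the arc $\ell$ in Lemma 2.

We have not revisited Theorems B and C of [2], which concern boundaries and open books. For refinements of those results, see [11].
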